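\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OWLQL}{\textsl{OWL\,2\,QL}}
\newcommand{\q}{\boldsymbol q}
\newcommand{\p}{\boldsymbol p}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\lm}{\mathord{\vdash}}
\newcommand{\rend}{\mathord{\dashv}}

\begin{document}

\title{Arbitrarily High Lower Bounds and Universality\\ for Query Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long the rewritings of conjunctive queries can be over a first-order rewritable ontology. For every computable function $f$, we construct one ontology over binary predicates such that all conjunctive queries are first-order rewritable over arbitrary data, yet certain path queries of length $n+3$ have no first-order or Datalog rewriting of size less than $f(n)$, whatever constants and built-in predicates are available. This bound is unconditional and best possible. More generally, a family of unions of conjunctive queries indexed by words is the family of rewritings of the corresponding path queries over some first-order rewritable ontology if and only if it is computable. We also show that first-order rewritability is $\Pi^0_2$-complete, and that no language with decidable query answering captures all first-order rewritable ontologies.
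\end{abstract}

\section{Introduction}

Ontology-based data access (OBDA) rests on a reduction. A conjunctive query (CQ) and an ontology are compiled into a first-order (FO) query, which returns the certain answers when it is run on the data alone. An ontology is \emph{FO-rewritable} if this can be done for every CQ. For sets of tuple-generating dependencies (TGDs), the property is also known under the names `finite unification set'~\cite{BLMS11} and `bounded derivation depth'~\cite{CGL12}. It holds for ontologies in \OWLQL{}~\cite{CDLLR07}, for linear and sticky TGDs~\cite{CGL12,CGP12}, and for further classes designed to have it, such as that of~\cite{CR12}.

The reduction is useful only if its output is of manageable size. Kikot, Kontchakov, Podolskii and Zakharyaschev~\cite{KKPZ12} proved that positive existential and nonrecursive Datalog rewritings over \OWLQL{} can be exponentially long, and a detailed picture was drawn in~\cite{GKKPSZ14,BKKPZ18}. These lower bounds come with three qualifications. The ontology grows with the query. For arbitrary FO-rewritings, the superpolynomial bounds depend on complexity assumptions. Finally, all of them disappear once rewritings may use two extra constants and built-in (in)equality~\cite{GS12,KKPZ12}. Outside \OWLQL, Ostropolski-Nalewaja, Marcinkowski, Carral and Rudolph~\cite{OMCR22} found, for each $k$, a fixed FO-rewritable ontology whose rewritings into unions of CQs (UCQs) need disjuncts of $k$-fold exponential size. They asked whether every FO-rewritable ontology admits an elementary bound. To our knowledge, theirs are the largest blow-ups exhibited so far.

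It has thus remained unclear what FO-rewritability itself guarantees. Is there a common limit on the growth of rewritings over fixed ontologies? Can negation, recursion, constants or built-in predicates always keep that growth within such a limit? Is there an ontology language that covers everything FO-rewritability allows?

All three questions have negative answers. We prove the following.
\begin{itemize}\itemsep=0pt
\item[--] Every computable blow-up is forced by some fixed FO-rewritable ontology over binary predicates. The bound needs no complexity assumption, and it holds for FO- and Datalog rewritings with arbitrary constants and built-in predicates (Theorem~\ref{t:lower}). It is optimal, because the blow-up of any one FO-rewritable ontology is computably bounded.

\item[--] Every computable assignment of UCQs to our path queries is the rewriting function of a fixed FO-rewritable ontology (Theorem~\ref{t:univ}).

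\item[--] Every decidable problem reduces to answering path queries over a fixed FO-rewritable ontology and fixed data with one individual (Theorem~\ref{t:hard}).

\item[--] FO-rewritability is $\Pi^0_2$-complete, and no language with decidable query answering expresses all FO-rewritable ontologies (Theorems~\ref{t:pi} and~\ref{t:syntax}).
\end{itemize}
Except in Theorem~\ref{t:univ} and its corollary, the ontologies add just one form of axiom to \OWLQL, namely inclusions between role chains. Some addition is unavoidable by~\cite{GS12}, and we make no new claim about \OWLQL{} itself.

The proofs let the rewriting process run a machine whose tape is the query. That role chains can simulate word rewriting is classical~\cite{SS89,GT03}. It is also known that dependencies can perform arbitrary computations when their auxiliary predicates are hidden from the data and the queries~\cite{ZZY16}; in that setting, the absence of a universal FO-rewritable language was shown in~\cite{ZZYFJ20}. Here nothing is hidden. The rewriting must be finite for \emph{every} CQ, including branching and cyclic ones that contain fragments of many machine configurations. Our main lemma shows that a machine which sweeps its whole tape separates that tape from the rest of the query. We combine this with two existing ideas: axioms that make dangling parts of a query trivially true, as in~\cite{OMCR22}, and machines that behave well from every configuration, as in~\cite{Davis56,Herman71}.

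\section{Queries over Ontologies}

A \emph{signature} is a finite set of predicates. Unary and binary predicates are called \emph{concept names} and \emph{role names}. An \emph{ABox} $\A$ is a finite nonempty set of ground atoms. We write $\ind(\A)$ for the set of its individuals and regard $\A$ as a structure with this domain. A \emph{TBox} is a finite set of TGDs
\[
\forall \vec x\,\bigl(\varphi(\vec x)\to\exists \vec z\,\psi(\vec x,\vec z)\bigr),
\]
where the \emph{body} $\varphi$ and the \emph{head} $\psi$ are conjunctions of constant-free atoms. We omit the universal quantifiers. A \emph{chain TBox} has axioms of the forms
\begin{align*}
&\top\sqsubseteq\exists P, && \exists z\,P(x,z),\\
&\top\sqsubseteq\exists P^-, && \exists z\,P(z,y),\\
&P_1\circ\dots\circ P_k\sqsubseteq Q_1\circ Q_2, && \textstyle\bigwedge_{i=1}^k P_i(x_{i-1},x_i)\to\exists z\,\bigl(Q_1(x_0,z)\land Q_2(z,x_k)\bigr),
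\end{align*}
where $k\in\{2,3\}$ and the corresponding TGDs are shown on the right.

We allow universally quantified variables that are missing from the body, but only for convenience. Over a given signature, one can add to the body an atom containing such a variable, in all possible ways, without changing the certain answers. For example, $\top\sqsubseteq\exists P$ then becomes the \OWLQL{} inclusions $\exists R\sqsubseteq\exists P$, for all role names and inverses $R$.

A \emph{CQ} $\q(\vec x)$ is a finite set of constant-free atoms with a tuple $\vec x$ of \emph{answer variables}. The other variables of the atoms are existentially quantified. Answer variables need not occur in atoms, and they may be repeated in $\vec x$, which expresses equalities. A \emph{match} of $\q(\vec a)$ in a structure is a map on variables that sends $\vec x$ to $\vec a$ and makes all atoms true. We write $(\T,\A)\models\q(\vec a)$, for $\vec a$ in $\ind(\A)$, if $\q(\vec a)$ has a match in every model of $\T$ and $\A$.

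Certain answers can be read off the \emph{chase} $\A=\C_0\subseteq\C_1\subseteq\cdots$. To obtain $\C_i$, take a TGD and values in $\C_{i-1}$ for its universal variables that make the body true, and add the head, with new elements for the existential variables. Every such choice is eventually made. We use the following well-known fact.

\begin{theorem}[see, e.g., \cite{CGL12}]\label{t:chase}
$(\T,\A)\models\q(\vec a)$ iff $\q(\vec a)$ has a match in some $\C_i$.
\end{theorem}

\section{Query Rewriting}

A query $\q'(\vec x)$ is a \emph{rewriting} for $\q(\vec x)$ and $\T$ over a signature $\Sigma$ if
\[
(\T,\A)\models\q(\vec a)\qquad\text{iff}\qquad\A\models\q'(\vec a)
\]
for all ABoxes $\A$ over $\Sigma$ and all $\vec a$ in $\ind(\A)$. If $\Sigma$ is not mentioned, it consists of all predicates of $\T$ and $\q$. We speak of \emph{UCQ-}, \emph{FO-} and \emph{Datalog rewritings} according to the form of $\q'$. Equality is allowed, and Datalog programs may be recursive. The \emph{size} of a rewriting is its number of symbols. A TBox is \emph{FO-rewritable} if every CQ has an FO-rewriting over every signature.

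\begin{theorem}\label{t:known}
Let $\Sigma$ contain the predicates of $\T$ and $\q$.

{\rm (i)} If $\q$ and $\T$ have an FO-rewriting over $\Sigma$, then they have a UCQ-rewriting over $\Sigma$.

{\rm (ii)} There is an algorithm that halts on $\T$, $\q$, $\Sigma$ exactly when such a UCQ-rewriting exists, and then returns one.
\end{theorem}

Part (i) follows from Rossman's homomorphism preservation theorem~\cite{Ros08a}, and part (ii) is the rewriting algorithm of~\cite{BLMS11,KLMT15}. In particular, for each FO-rewritable TBox, the size of shortest rewritings is bounded by a computable function of $|\q|$.

Our lower bound applies to a generous version of the \emph{impure} rewritings of~\cite{KKPZ12}. An impure rewriting may use any constants and any built-in predicates. It is evaluated over the domain consisting of $\ind(\A)$ and its own constants. The built-in predicates may be interpreted in any way that depends only on the rewriting and this domain. As in~\cite{KKPZ12}, such a rewriting can be turned into a Boolean circuit.

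\begin{lemma}\label{l:circuit}
There is a constant $\kappa$ with the following property. Let $\q'$ be an impure FO- or Datalog rewriting of size $s$, let $I$ be a set of at least two individuals, and let $\vec a$ be a tuple from $I$. Then some Boolean circuit of size at most $(|I|+s)^{\kappa s}$ decides $\A\models\q'(\vec a)$ for all ABoxes with $\ind(\A)=I$, given the truth values of the ground atoms.
\end{lemma}
\begin{proof}
The domain is fixed and has $d\le|I|+s$ elements, so ground built-in atoms are Boolean constants. For a formula, take a gate of fan-in at most $d$ for each subformula and each of the at most $d^s$ assignments. For a program, the ground clauses have total size at most $sd^s$, and the fixed point is reached within $sd^s$ rounds. Take one copy of the ground clauses for each round.
\end{proof}

\section{Sweeping Machines}\label{s:machines}

A \emph{sweeping machine} $M$ has disjoint finite sets $\Gamma$ of \emph{tape letters}, $S_R$ of \emph{right-moving states} and $S_L$ of \emph{left-moving states}. Together with the \emph{markers} $\lm$ and $\rend$, they form the set $\Lambda$ of \emph{letters}. A \emph{configuration} is a word $\lm\alpha s\beta\rend$, where $\alpha,\beta\in\Gamma^*$ and $s$ is a state.

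Each position also carries a \emph{parameter}, which is a variable written in square brackets. Parameters do not affect which instructions apply. They are needed only in Section~\ref{s:univ} and may be ignored until then. The machine has a finite set of \emph{instructions} of the following types, where $a,b\in\Gamma$, $s,t\in S_R$ and $s',t'\in S_L$:
\begin{align*}
\text{(R)}\quad & s[r]\;a[p]\ \to\ b[p]\;t[r] && \text{move right,}\\
\text{(C)}\quad & s[r]\;a[p]\ \to\ b[r]\;t[r] && \text{move right and copy the parameter,}\\
\text{(L)}\quad & a[p]\;s'[r]\ \to\ t'[r]\;b[p] && \text{move left,}\\
\text{(TL)}\quad & \lm[p]\;s'[r]\ \to\ \lm[p]\;t[r_1] && \text{turn at the left end,}\\
\text{(TR)}\quad & s[r]\;\rend[p]\ \to\ t'[r_1]\;\rend[p] && \text{turn at the right end,}\\
\text{(G)}\quad & s[r]\;\rend[p]\ \to\ b[p_1]\;t'[r_1]\;\rend[p] && \text{grow the tape and turn.}
\end{align*}
A step replaces a factor matching a left-hand side by the corresponding right-hand side, with new parameters for $p_1$ and $r_1$. Machines may be nondeterministic. A \emph{run} is a sequence of steps starting from any configuration. We call $M$ \emph{tame} if no run uses instructions of type (G) infinitely often.

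Tameness concerns all configurations, including meaningless ones. We achieve it by restarting the computation whenever the tape grows. Consider a nondeterministic Turing machine $N$ with inputs in $\{0,1\}^*$, one tape that is infinite to the right, blank symbol $\#$, and output alphabet $\Theta$ disjoint from $\{0,1,\#\}$. A word $u\in\Theta^*$ is an \emph{output} of $N$ on $w$ if some computation on $w$ accepts with tape $u\#\#\cdots$. We say that $N$ \emph{uses finite space} if, for each $w$, the number of cells visited by its computations on $w$ is bounded.

\begin{lemma}\label{l:machine}
From $N$ one can compute a sweeping machine $M$, with states $\sigma,h\in S_R$, no instruction of type {\rm (C)} and exactly one of type {\rm (G)}, such that\textup{:}

{\rm (i)} $M$ is tame iff $N$ uses finite space\textup{;}

{\rm (ii)} every configuration with state $h$ reachable from $\lm\sigma w\rend$ has the form $\lm hu\#^j\rend$, for an output $u$ of $N$ on $w$, and every such output occurs, for some $j$\textup{;}

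{\rm (iii)} $h$ occurs in no left-hand side.
\end{lemma}
\begin{proof}
The tape letters are $0$, $1$, $\#$, the letters of $\Theta$, and pairs $(d,e)$. In a pair, $d\in\{0,1,\#\}$, and $e$ is a tape symbol of $N$, possibly marked with a state of $N$. The \emph{input component} of $(d,e)$ is $d$; that of $0$ or $1$ is the letter itself; and that of any other letter is $\#$. The \emph{stored input} of a configuration is the longest prefix in $\{0,1\}^*$ of its sequence of input components. The machine has four phases.

\emph{Initialisation.} Starting in $\sigma$, it makes one sweep that turns every cell into a pair. It keeps the input components and writes the initial configuration of $N$ for the stored input in the second components. Then it returns to $\lm$.

\emph{Simulation.} Each round trip simulates one step of $N$ on the second components. On the way right, $M$ chooses a transition at the marked cell and carries it out if $N$ moves right. A left move of $N$ is completed on the way back.

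\emph{Restart.} If $N$ needs a cell that does not exist (in particular, if the tape is empty), $M$ returns to $\lm$ and sweeps right in a state $g$ without changing any cell. It then uses its only growth instruction $g\rend\to\#\rho\rend$. The state $\rho$ moves left over all tape letters without changing them and turns into $\sigma$ at $\lm$.

\emph{Output.} If $N$ accepts, $M$ replaces each pair by its tape symbol of $N$, returns to $\lm$, enters $h$ and stops.

Consider any run that uses (G). After the first use, $M$ initialises properly with some stored input $w$. From then on it simulates computations of $N$ on this same $w$, because appending $\#$ does not change the stored input. It grows again only if a computation needs more cells than are available. So $M$ is tame if $N$ uses finite space. Conversely, if the space used on $w$ is unbounded, then a run from $\lm\sigma w\rend$ can follow, for each tape length, a computation that overflows it. This proves (i).

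The simulation from $\lm\sigma w\rend$ is faithful, and repeating a given accepting computation after each restart eventually provides enough room for it. This gives (ii), and (iii) holds by construction.
\end{proof}

\section{Machines, Chains and OBDA}\label{s:obda}

We now associate two TBoxes, $\T_M$ and $\T_M^+$, with a sweeping machine $M$. In $\T_M^+$, each letter $\ell\in\Lambda$ is a ternary predicate. We call $\ell(x,y,p)$ an \emph{edge} from $x$ to $y$ with parameter $p$. For a word $u=\ell_1[p_1]\cdots\ell_k[p_k]$, let $u(x,y)$ be the conjunction
\[
\ell_1(x,x_1,p_1)\land\ell_2(x_1,x_2,p_2)\land\dots\land\ell_k(x_{k-1},y,p_k)
\]
with new variables $x_i$. The TBox $\T_M^+$ consists of the TGDs
\begin{align}
&\exists z\,\ell(x,z,p),\qquad\exists z\,\ell(z,y,p), && \text{for }\ell\in\Lambda,\label{e:pins}\\
&u(x,y)\to\exists z\,\bigl(\ell_1(x,z,p_1)\land\ell_2(z,y,p_2)\bigr), && \text{for instructions }\ell_1[p_1]\,\ell_2[p_2]\to u.\label{e:chain}
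\end{align}
The TBox $\T_M$ is obtained by deleting all third arguments, so it is a chain TBox. Lemmas~\ref{l:reduce}--\ref{l:finite} and their proofs apply to both versions, and in them $\T$ stands for either. For $\T_M$, all references to parameters are void.

The axioms \eqref{e:chain} run $M$ backwards, so rewriting a query runs it forwards. To see why \eqref{e:pins} is needed, take the instruction $sa\to bs$, which gives $b\circ s\sqsubseteq s\circ a$. Over this axiom alone, the query $\exists z\,s(x,z)$ asks whether an $s$-edge can be reached from $x$ along $b$-edges, and so has no FO-rewriting. The query contains only half of the left-hand side of the instruction, and the rewriting process keeps supplying the other half. The axiom $\top\sqsubseteq\exists s$ makes this query trivially true.

The following steps are a special case of the usual rewriting by piece-unification~\cite{BLMS11,KLMT15}. Let $\q$ be a CQ, which may also contain predicates outside $\Lambda$. A quantified variable $z$ is \emph{foldable} if
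\begin{itemize}\itemsep=0pt
\item[--] every atom containing $z$ is an edge in which $z$ occurs exactly once, as the source or as the target;
\item[--] all edges into $z$ have the same letter, and so do all edges out of $z$.
\end{itemize}
To \emph{fold} at $z$, identify all edges into $z$ with each other, by identifying their sources and identifying their parameters, and treat the edges out of $z$ in the same way. A variable identified with an answer variable becomes an answer variable. After folding, $z$ is in one or two edges. A \emph{reduction at $z$} consists of folding at $z$ followed by one of two operations.
\begin{description}\itemsep=0pt
\item[\normalfont\emph{Pruning.}] If $z$ is in one edge, delete this edge.
\item[\normalfont\emph{Application.}] If $z$ is in $\ell_1(x,z,p_1)$ and $\ell_2(z,y,p_2)$, and $\ell_1[p_1]\,\ell_2[p_2]\to u$ is an instruction, replace these two edges by $u(x,y)$. The inner variables of $u(x,y)$ and its parameters other than $p_1,p_2$ are new quantified variables.
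\end{description}
Quantified variables that no longer occur in any atom are dropped. We write $\q\Rightarrow\q'$ if $\q'$ is the result of a reduction, and $\Rightarrow^*$ for the reflexive transitive closure.

\begin{lemma}\label{l:reduce}
For every ABox $\A$, we have $(\T,\A)\models\q(\vec a)$ iff $\A\models\q'(\vec a)$ for some $\q'$ with $\q\Rightarrow^*\q'$.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Let $\q\Rightarrow\q'$ at $z$, and take a match of $\q'$ in a model of $\T$. Give arbitrary values to the dropped variables other than $z$. Axiom \eqref{e:pins} or \eqref{e:chain} provides a value for $z$, and undoing the identifications yields a match of $\q$. The claim follows by induction.

$(\Rightarrow)$ Each chase step for $\T$ adds one element, say $\nu_i$ at step $i$, and all atoms added at this step contain $\nu_i$. By Theorem~\ref{t:chase}, $\q(\vec a)$ has a match $\mu$ in some $\C_i$. We use induction on $i$ and, for fixed $i$, on the number of variables that $\mu$ sends to $\nu_i$. If $i=0$, we are done. If no variable is sent to $\nu_i$, then $\mu$ is a match in $\C_{i-1}$.

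So let $\mu(z)=\nu_i$. Then $z$ is a quantified variable. The atoms of $\C_i$ containing $\nu_i$ are at most one edge into $\nu_i$ and at most one edge out of it, and their other arguments lie in $\C_{i-1}$. Hence $z$ is foldable, and folding identifies only variables with the same value under $\mu$. If one edge at $z$ remains, we prune it. If two remain, then $\nu_i$ was created by an axiom \eqref{e:chain}. We apply the corresponding instruction and extend $\mu$ to the new variables using the match of the body in $\C_{i-1}$. In both cases, we obtain $\q\Rightarrow\q'$ and a match of $\q'(\vec a)$ in $\C_i$ that sends fewer variables to $\nu_i$.
\end{proof}

For a configuration $c$, the \emph{path query} $\q_c(x,y)$ is $c(x,y)$ with all variables other than $x$ and $y$ quantified. Its foldable variables are the inner nodes of the path. Each of them has one incoming and one outgoing edge, so the reductions of $\q_c$ are exactly the steps of $M$ from $c$. Lemma~\ref{l:reduce} therefore gives:

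\begin{lemma}\label{l:path}
$(\T,\A)\models\q_c(a,b)$ iff $\A\models\q_{c'}(a,b)$ for some configuration $c'$ reachable from $c$.
\end{lemma}

\section{Finiteness of Rewritings}\label{s:finite}

Next we show that tameness controls the reductions of arbitrary CQs. A CQ may contain several states, cycles, and tapes that share some of their cells, and folding may glue further tapes together. The point of the proof is that an application leaves new variables behind it. After one complete sweep, a state therefore has a tape of its own.

\begin{lemma}\label{l:finite}
Let $M$ be tame. Then no sequence $\q_0\Rightarrow\q_1\Rightarrow\cdots$ contains infinitely many applications of type {\rm (G)}. Consequently, only finitely many CQs are reachable from any given CQ, up to renaming of variables.
\end{lemma}
\begin{proof}
Suppose that there is such a sequence. Call an edge \emph{special} if its letter is a state or a marker. An application replaces a state edge by a state edge and, possibly, a marker edge by a marker edge. So no reduction increases the number of special edges. After discarding an initial segment, we may assume that this number is constant. It follows that
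\begin{equation}\tag{$*$}
\text{no reduction prunes a special edge or identifies two special edges.}
\end{equation}
Each state edge of $\q_i$ thus has a unique successor in $\q_{i+1}$: the new state edge if it is replaced by an application, and its image under folding otherwise. We call a state edge, followed along the sequence in this way, a \emph{cursor}, and we call an application that replaces it a \emph{move} of this cursor.

There are finitely many cursors, so one of them, $H$, makes infinitely many moves of type (G). Such a move takes its state from $S_R$ to $S_L$, and only (TL) takes it back. Hence $H$ makes a move of type (TL).

A sequence of edges $\ell_1(x_0,x_1,p_1),\dots,\ell_k(x_{k-1},x_k,p_k)$ in a CQ, with $k\ge2$, is a \emph{private path} if each \emph{inner node} $x_1,\dots,x_{k-1}$ is a quantified variable whose only occurrences in the CQ are the two shown. We allow $x_0=x_k$. A \emph{track} is a private path that contains $H$ and spells either
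\begin{itemize}\itemsep=0pt
\item[--] a word $\lm\alpha s$ with $\alpha\in\Gamma^*$ and $s\in S_R$ (an \emph{open} track), or
\item[--] a configuration (a \emph{closed} track).
\end{itemize}
The move of type (TL) creates an open track spelling $\lm t$, since the variable between its two new edges is new. We now take a track $x_0,\dots,x_k$ and examine the effect of the next reduction, at some variable $z$. As $z$ is foldable, it is not a parameter of any edge.

\emph{Case 1: $z$ is none of $x_0,\dots,x_k$.} The reduction identifies only variables from edges at $z$, and its new edges contain only such variables and new ones. No inner node lies in an edge at $z$. So the track remains private and spells the same word. This reduction is not a move of $H$.

\emph{Case 2: $z=x_0$.} The edges out of $z$ have the letter $\lm$. Pruning is excluded by $(*)$, and no left-hand side has $\lm$ as its second letter. So this case does not occur.

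\emph{Case 3: $z=x_k\ne x_0$.} The edges into $z$ are special, so $(*)$ again excludes pruning. No left-hand side begins with $\rend$. Hence the track is open, spelling $\lm\alpha s$, and the reduction is a move of $H$. By $(*)$, $H$ is the only edge into $z$. The edges out of $z$ are not on the track and so contain no inner node. Thus folding leaves the inner nodes untouched. The application then replaces $H$ and the edge out of $z$ by a path that starts at $x_{k-1}$ and has new inner nodes. For types (R) and (C), we obtain an open track spelling $\lm\alpha bt$. For (TR) and (G), we obtain a closed track spelling $\lm\alpha t'\rend$ or $\lm\alpha bt'\rend$.

\emph{Case 4: $z$ is an inner node.} It has exactly one incoming and one outgoing edge, both on the track. So folding does nothing, and the reduction is an application. Every left-hand side contains a state, so this is a move of $H$. The track cannot be open, because no left-hand side has a state from $S_R$ as its second letter. It is therefore closed, and the result is a closed track whose configuration is obtained by one step of $M$.

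Thus $H$ stays on a track forever. The track becomes closed at the latest with the next move of $H$ of type (G). From then on, only Cases 1 and 4 occur, and the moves of $H$ form a run of $M$. This run uses (G) infinitely often, contrary to tameness.

For the second claim, suppose that infinitely many CQs are reachable from $\q$, up to renaming. Each CQ has finitely many reductions. By K\"onig's lemma, there is an infinite sequence of reductions through CQs that are pairwise different up to renaming. The signature and the length of the answer tuple are fixed, so the number of atoms in these CQs is unbounded. But only applications of type (G) increase this number, which contradicts the first claim.
\end{proof}

This yields the link between machines and ontologies on which all our results depend.

\begin{theorem}\label{t:main}
The chain TBox $\T_M$ is FO-rewritable iff $M$ is tame. If $M$ is tame, then $\T_M^+$ is FO-rewritable as well.
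\end{theorem}
\begin{proof}
Let $M$ be tame. By Lemmas~\ref{l:reduce} and~\ref{l:finite}, the CQs reachable from $\q$ form a finite UCQ-rewriting over every signature, for either TBox.

If $M$ is not tame, then arbitrarily long configurations $c'$ are reachable from some $c$. Let $\A$ consist of two disjoint paths spelling $c'$, one from $a$ to $b$ and the other from $a'$ to $b'$. By Lemma~\ref{l:path}, $(a,b)$ is a certain answer to $\q_c$ over $(\T_M,\A)$, while $(a,b')$ is not. For any radius, the neighbourhoods of these two pairs are isomorphic once $c'$ is long enough. By the locality of FO~\cite{Libkin04}, no FO-formula distinguishes the pairs for all $c'$.
\end{proof}

\begin{remark}
For FO-rewritable TBoxes over concept and role names with one atom in each head, disjuncts of linear size suffice~\cite{OMCR22}. Our second head atom can, however, be traded for ternary predicates. Replace each inclusion $\varphi\to\exists z\,(Q_1(x,z)\land Q_2(z,y))$ of $\T_M$ by
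\[
\varphi\to\exists z\,W(x,z,y),\qquad W(x,z,y)\to Q_1(x,z),\qquad W(x,z,y)\to Q_2(z,y),
\]
with a new predicate $W$. This does not change the certain answers in the old signature, and FO-rewritability for tame $M$ is preserved. Indeed, we can first close the data under the last two kinds of TGDs and then treat $W(x,z,y)$ as a third head atom. Lemma~\ref{l:reduce} needs one more kind of reduction, which folds at the middle variable of a $W$-atom and replaces all atoms at this variable by $\varphi$. No reduction creates $W$-atoms, so any sequence contains only finitely many of the new reductions, and Lemma~\ref{l:finite} applies to the remainder.
\end{remark}

\section{Rewritings Long and Longer}\label{s:long}

We now apply Theorem~\ref{t:main} to the machines of Lemma~\ref{l:machine}. For $w\in\{0,1\}^*$, let $\q_w(x,y)$ be the path query over role names that spells $\lm\sigma w\rend$. It has $|w|+3$ atoms and does not depend on the machine.

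\begin{theorem}\label{t:lower}
For every computable function $f\colon\mathbb N\to\mathbb N$, there is an FO-rewritable chain TBox $\T$ such that, for all $n$, every FO- or Datalog rewriting for $\q_{1^n}$ and $\T$, even an impure one, has size at least $f(n)$. Only one axiom of $\T$ has three roles on its left-hand side.
\end{theorem}
\begin{proof}
Given $n$, search for a number $L\ge1$ and a function $g\colon\{0,1\}^L\to\{0,1\}$ that has no Boolean circuit of size at most
\[
L+(L+1+f(n))^{\kappa f(n)},
\]
where $\kappa$ is the constant of Lemma~\ref{l:circuit}. This bound is polynomial in $L$, so the search succeeds by Shannon's counting argument. Let $L_n$ and $g_n$ be the first pair found.

Let $N$ be the following Turing machine. On an input of length $n$, it computes $L=L_n$ and $g_n$, guesses $\alpha\in\{0,1\}^L$, and outputs $P_{\alpha_1}\cdots P_{\alpha_L}$ if $g_n(\alpha)=1$. Here $\Theta=\{P_0,P_1\}$. This machine uses finite space. So the machine $M$ of Lemma~\ref{l:machine} is tame, and $\T=\T_M$ is FO-rewritable by Theorem~\ref{t:main}. Its only axiom with three roles on the left comes from the instruction of type (G).

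For $\alpha\in\{0,1\}^L$, consider the ABox
\[
\A_\alpha=\{\lm(a_0,a_0),\,h(a_0,a_0),\,\#(a_L,a_L),\,\rend(a_L,a_L)\}\cup\{P_{\alpha_i}(a_{i-1},a_i)\mid1\le i\le L\}.
\]
The only state occurring in $\A_\alpha$ is $h$. By Lemmas~\ref{l:machine}~(ii) and~\ref{l:path},
\[
(\T,\A_\alpha)\models\q_{1^n}(a_0,a_L)\qquad\text{iff}\qquad g_n(\alpha)=1.
\]
All $\A_\alpha$ have the same $L+1$ individuals, and the truth value of each ground atom in $\A_\alpha$ is a constant, some $\alpha_i$ or its negation. By Lemma~\ref{l:circuit}, a rewriting of size less than $f(n)$ would give a circuit for $g_n$ within the bound above, which is impossible.
\end{proof}

For instance, one FO-rewritable chain TBox has rewritings that outgrow every primitive recursive function. This answers the question of~\cite{OMCR22} in the negative. By Theorem~\ref{t:known}, `computable' cannot be dropped from Theorem~\ref{t:lower}.

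The difficulty is not confined to writing the rewriting down. There is a fixed \OWLQL{} ontology over which CQ answering is NP-hard~\cite{BKKPRZ17}. For FO-rewritable ontologies in general, decidability is the only limit, even over the ABox
\[
\A_0=\{\lm(a,a),\ h(a,a),\ \#(a,a),\ \rend(a,a)\}.
\]

\begin{theorem}\label{t:hard}
For every decidable set $K\subseteq\{0,1\}^*$, there is an FO-rewritable chain TBox $\T$ such that $(\T,\A_0)\models\q_w(a,a)$ iff $w\in K$.
\end{theorem}
\begin{proof}
Let $N$ output the empty word on inputs from $K$ and reject all other inputs. Apply Lemma~\ref{l:machine}, Theorem~\ref{t:main} and Lemma~\ref{l:path}.
\end{proof}

FO-rewritability of TGDs is known to be undecidable~\cite{BLMS11}. We can now locate it exactly.

\begin{theorem}\label{t:pi}
The set of FO-rewritable TBoxes is $\Pi^0_2$-complete. Hardness holds already for chain TBoxes.
\end{theorem}
\begin{proof}
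A TBox is FO-rewritable iff the algorithm of Theorem~\ref{t:known} halts for all $\q$ and $\Sigma$. This is a $\Pi^0_2$ condition. For hardness, take a deterministic Turing machine $N_0$, and let $N$ simulate $N_0$ while counting its steps in unary. Then $N$ uses finite space iff $N_0$ halts on all inputs, which is a $\Pi^0_2$-complete property. By Lemma~\ref{l:machine}~(i) and Theorem~\ref{t:main}, it is equivalent to the FO-rewritability of $\T_M$.
\end{proof}

An undecidable class may still have a decidable subclass that is equally expressive. This does not happen here, even if new predicates or a different logic may be used.

\begin{theorem}\label{t:syntax}
Let $\mathcal O_1,\mathcal O_2,\dots$ be ontologies in any formalism such that $(\mathcal O_i,\A)\models\q(\vec a)$ is decidable, given $i$, $\A$, $\q$ and $\vec a$. Then there is an FO-rewritable chain TBox that disagrees with each $\mathcal O_i$ on some path query over $\A_0$. In particular, this applies to every recursively enumerable class of FO-rewritable TBoxes.
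\end{theorem}
\begin{proof}
Apply Theorem~\ref{t:hard} to the decidable set $\{1^i\mid(\mathcal O_i,\A_0)\not\models\q_{1^i}(a,a)\}$. For an enumerable class of FO-rewritable TBoxes, query answering is decidable by Theorem~\ref{t:known}.
\end{proof}

\section{Arbitrary Rewritings}\label{s:univ}

So far, path queries have been rewritten into unions of paths. Parameters allow us to prescribe the shape of the rewriting as well as its size. Fix a signature $\Sigma$ of concept and role names, which we take to be disjoint from all letters of our machines.

\begin{theorem}\label{t:univ}
Let $\p_w(x,y)$, for $w\in\{0,1\}^*$, be UCQs over $\Sigma$. The following are equivalent\textup{:}

{\rm (i)} a UCQ equivalent to $\p_w$ can be computed from $w$\textup{;}

{\rm (ii)} there is an FO-rewritable TBox $\T$ such that, for every $w$, the query $\p_w$ is a rewriting for $\q_w$ and $\T$ over $\Sigma$.

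\noindent
The TBox in {\rm (ii)} can be chosen with predicates of arity at most~$3$.
\end{theorem}
\begin{proof}
(ii)\,$\Rightarrow$\,(i). Compute a UCQ-rewriting by Theorem~\ref{t:known}, and delete the disjuncts that contain predicates outside $\Sigma$.

(i)\,$\Rightarrow$\,(ii). We encode CQs by words, build a machine that produces these words, and add TGDs that interpret them in the data.

\emph{Encoding.} Let $\Theta$ consist of a tally $\mathsf t$, letters $@$ and $J$, and a letter $\hat E$ for each $E\in\Sigma$. Put $\langle i\rangle=\mathsf t^i@$. Consider a CQ with variables $v_1,\dots,v_k$ and answer tuple $(v_a,v_b)$. Its \emph{code} is the concatenation of
\begin{itemize}\itemsep=0pt
\item[--] the word $\langle a\rangle$;
\item[--] the word $J\langle i\rangle\hat R\langle j\rangle$ for each atom $R(v_i,v_j)$;
\item[--] the word $J\langle i\rangle\hat A$ for each atom $A(v_i)$;
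\item[--] the word $J\langle b\rangle$.
\end{itemize}
We shall read a code as a walk through the data. The letter $J$ jumps to any individual, $\hat R$ follows an $R$-edge, $\hat A$ tests for $A$, and $\langle i\rangle$ says that the current individual is the value of $v_i$.

\emph{The machine.} Let $N$ compute a UCQ equivalent to $\p_w$ and output the code of a nondeterministically chosen disjunct. It uses finite space. Take the tame machine of Lemma~\ref{l:machine}, and extend it by a last phase that starts in $h$ and otherwise uses only new states.

This phase works in rounds. In each round, a sweep to the right replaces the first tally of every maximal block of tallies by $\#$. If a block had just one tally, the following $@$ is passed by an instruction of type (C). All other moves to the right have type (R). The machine then returns to $\lm$. After a round that meets no tally, it enters a final state $e\in S_R$ at $\lm$. The new phase never uses (G) and never returns to the earlier phases, so the extended machine $M$ is tame.

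Start $M$ in $\lm\sigma w\rend$ with pairwise distinct parameters. Instructions other than (C) keep the parameters distinct, and the state receives a new parameter at each turn. In round $i$, this parameter is copied to exactly those letters $@$ that come from words $\langle i\rangle$. So the reachable configurations with state $e$ are of the form $\lm eu\#^j\rend$, where $u$ is the code of a disjunct with its tallies replaced by $\#$, and each disjunct occurs. Two positions of such a configuration share a parameter iff they are letters $@$ standing for the same $v_i$.

\emph{The TBox.} Write $\bar\ell$ for the ternary predicate of $\T_M^+$ that corresponds to the letter $\ell$, to distinguish it from the role name $\ell$ in $\q_w$. Let $D$ be a new concept name. Let $\Pi$ consist of the following TGDs, for all concept names $A$ and role names $R$ in $\Sigma$ and all $\iota\in\{\lm,\rend,e,\#\}$:
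\begin{align*}
&A(x)\to D(x), && R(x,y)\to D(x)\land D(y),\\
&A(x)\land D(p)\to\bar{\hat A}(x,x,p), && R(x,y)\land D(p)\to\bar{\hat R}(x,y,p),\\
&D(x)\land D(p)\to\bar\iota(x,x,p), && D(x)\land D(y)\land D(p)\to\bar J(x,y,p),\\
&D(x)\to\bar{@}(x,x,x).
\end{align*}
Let $\Pi'$ consist of $\bar\ell(x,y,p)\to\ell(x,y)$, for $\ell\in\{\lm,\sigma,0,1,\rend\}$. We set $\T=\Pi\cup\T_M^+\cup\Pi'$.

The predicates in the bodies of $\Pi$ do not occur in $\T_M^+\cup\Pi'$, and those in the heads of $\Pi'$ occur in no body. So a chase for $\T$ can be organised in three stages. First close $\A$ under the nonrecursive rules $\Pi$, obtaining an ABox $\Pi(\A)$ with the same individuals. Then chase with $\T_M^+$, and finally apply $\Pi'$ once.

It follows that $\T$ is FO-rewritable. Given a CQ, replace each atom $\ell(x,y)$ that occurs in a head of $\Pi'$ by $\ell(x,y)\lor\exists p\,\bar\ell(x,y,p)$. Rewrite each disjunct of the resulting UCQ over $\T_M^+$, using Theorem~\ref{t:main}, and then unfold the rules of $\Pi$.

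Now let $\A$ be an ABox over $\Sigma$. By the three stages and Lemma~\ref{l:path}, $(\T,\A)\models\q_w(a,b)$ iff $\Pi(\A)\models\q_c(a,b)$ for some $c$ reachable from $\lm\sigma w\rend$ with distinct parameters. The only state with edges in $\Pi(\A)$ is $e$, so only the configurations $\lm eu\#^j\rend$ matter. In $\Pi(\A)$, the letters $\lm$, $\rend$, $e$ and $\#$ label loops at all individuals and no other edges. The letter $J$ connects any two individuals, and $\hat E$ holds where $E$ does. None of these letters constrains its parameter. The letter $@$ labels loops whose parameter is the individual itself.

Hence a match of $\q_c(a,b)$ in $\Pi(\A)$ exists iff there are values for the parameters of the letters $@$, that is, for $v_1,\dots,v_k$, that form a match in $\A$ of the encoded disjunct with answer $(a,b)$. Thus $(\T,\A)\models\q_w(a,b)$ iff $\A\models\p_w(a,b)$.
\end{proof}

A fixed FO-query with $m$ variables can be evaluated in time $O(|\ind(\A)|^m)$. Theorem~\ref{t:univ} shows that this exponent is no better behaved than the size of the rewriting.

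\begin{corollary}\label{c:vars}
For every computable $f$, there is an FO-rewritable TBox $\T$ such that every FO-rewriting for $\q_{1^n}$ and $\T$, even an impure one, has more than $f(n)$ distinct variables.
\end{corollary}
\begin{proof}
Let $\Sigma$ consist of a role name $E$ and a concept name $V$, which marks the vertices of a graph. Apply Theorem~\ref{t:univ} to $\p_w=\exists v_1\dots\exists v_k\bigwedge_{i\ne j}E(v_i,v_j)$, where $k=4f(|w|)+8$. A rewriting with $m$ variables gives constant-depth circuits with $O(d^m)$ gates that detect $k$-cliques in graphs with $d$ vertices. Such circuits need $\omega(d^{k/4})$ gates~\cite{Ros08b}, so $m>k/4$.
\end{proof}

\section{Conclusion}

FO-rewritability places query answering in AC$^0$ for data complexity and makes the rewritings computable. Our results show that it gives no further common bound on their size, on their number of variables, or on the cost of answering a query over fixed data. The good behaviour of \OWLQL{} and of linear or sticky TGDs must therefore come from their other features. The search for larger decidable classes of FO-rewritable ontologies also has no final stage, since each such class misses a chain TBox.

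We leave two problems open. Theorem~\ref{t:univ} does not extend from path queries to all CQs. For example, the infinite theory asserting that every finite tournament occurs has computable rewritings. Yet no FO-rewritable TBox entails arbitrarily large tournaments over an ABox without entailing a loop~\cite{LOT25}.

\begin{question}
Which infinite sets of TGDs with computable rewritings have a finite FO-rewritable conservative extension?
\end{question}

Our TBoxes have only one axiom that makes queries grow, but many that preserve their length.

\begin{question}
Is there an elementary bound on the rewritings over FO-rewritable chain TBoxes with a single inclusion between role chains?
\end{question}

\end{document}
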